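# Nested voids and a scaling law in a multilayered model of folding rocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the obstacle problem for a stack of $N$ elastic layers of finite thickness, pressed into a V-shaped obstacle by overburden pressure and an axial load. The energy has exactly one minimizer. Convexity, symmetry and periodicity are not assumed, although under a positive axial load we require that no layer is steeper than the obstacle. The minimizer consists of a parallel-folded packet on top, a zone with one void at every interface, and, in a deep loaded stack, identical elastica layers at the bottom. A single scaling law gives the width of the lowest void to within a factor $5/2$, for all parameter values. It contains the known single-layer law. When void area is penalized, it shows that the pressure exponent changes from $-1/3$ to $-1/2$ as the stack deepens.

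## 1. Introduction

Rock strata can fold in two contrasting ways. In a *parallel* fold neighbouring layers stay in contact, and the curvature grows towards the inside of the bend until it becomes singular [2]. In a *similar* fold the layers share one shape, and voids open between them at the hinge. Which pattern appears depends on the competition between the cost of bending and the cost of opening voids under pressure.

Dodwell, Peletier, Budd and Hunt [5] analysed this competition for one layer of stiffness $B$, forced by a pressure $q$ into the obstacle $f(x)=k|x|$. They proved that the minimizer is unique, convex and even, and that its void has half-width $\beta(k)(B/q)^{1/3}$.

The same authors formulated the problem for $N$ layers with an axial load in [4], and computed solutions in which all layers have the same convex symmetric shape. Dodwell and Hunt [3] studied numerically convex symmetric patterns with a void every $m$ layers; their linearized equation gives a void size with exponent $-1/2$. In both papers the contact pattern is prescribed. Whether the layers choose to deform separately or in packets is raised as an unresolved question in [8]. We know of no earlier determination of the minimizer for any $N\ge2$.

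Here we leave the contact pattern free. Let $t>0$ be the layer thickness, $P\ge0$ the axial load and $\alpha=\arctan k$. We number the layers $w_0,\dots,w_{N-1}$ from the top, and write $f_j=f+(N-1-j)t\sec\alpha$ for their positions in a sharp chevron. The energy is

$$
V=\sum_{j=0}^{N-1}\int_{\mathbb R}\left[\frac B2\frac{w_{j,xx}^2}{(1+w_{j,x}^2)^{5/2}}+P\Big(\sqrt{1+k^2}-\sqrt{1+w_{j,x}^2}\Big)\right]dx+q\int_{\mathbb R}(w_0-f_0)\,dx. \tag{1.1}
$$

Section 2 describes the admissible stacks. Section 3 shows that any convex stack in force balance, with compressive contact forces, is the unique global minimizer. Section 4 constructs such a stack by shooting with one parameter, whatever the value of $N$. Section 5 derives the scaling law. To state the outcome, put

$$
W(\theta)=\frac{\cos\theta}{\cos\alpha}-1,\qquad \gamma(k)=\int_0^\alpha\frac{\cos\theta}{\sqrt{2W(\theta)}}\,d\theta,\qquad \ell_*=\gamma(k)\Big(\frac BP\Big)^{1/2},
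$$

with $\ell_*=\infty$ when $P=0$.

**Theorem 1.1.** *Let $N\ge1$, $B,q,k,t>0$ and $P\ge0$. Then $V$ has exactly one admissible minimizer. Its layers are even, convex and $C^2$, and there are $\ell_j\in(0,\infty)$ such that $w_j=f_j$ exactly for $|x|\ge\ell_j$. Moreover:*

**(a)** *There are angles $0=\theta_0\le\theta_1\le\dots\le\theta_{N-1}\le\alpha$ such that layer $j-1$ touches layer $j$ exactly at those of its points whose tangent angle satisfies $|\theta|\ge\theta_j$. Two consecutive angles coincide only if both are $0$ or both are $\alpha$.*

**(b)** *We have $\ell_j=\min\{\ell_0+jt\sin\alpha,\ \ell_*\}$, and $\theta_j=\alpha$ if and only if $\ell_0+jt\sin\alpha\ge\ell_*$. Layers with $\theta_j=\alpha$, which we call free, all have curvature $\sqrt{2PW(\theta)/B}$. If $n$ layers are not free, the shear at lift-off is given by*

$$
Bw_{j,xxx}(\ell_j-)=-(1+k^2)^{5/2}\Big(P\sin\alpha+\frac{q\ell_0}{n}\,\mathbf 1_{j<n}\Big).
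$$

**(c)** *The half-width $\ell=\ell_{N-1}$ of the void beneath the stack satisfies*

$$
\tfrac25\Lambda\le\ell\le\Lambda,\qquad \Lambda=\min\left\{\beta(k)\Big(\frac{NB}{q}\Big)^{1/3}+(N-1)t\sin\alpha,\ \ \gamma(k)\Big(\frac BP\Big)^{1/2}\right\}.
$$

*Equality $\ell=\Lambda$ holds if $N=1$ and $P=0$, and also whenever $(N-1)t\sin\alpha\ge\ell_*$.*

The case $N=1$, $P=0$ is the result of [5]. By (a), each interface carries at most one void, and once an interface opens, all those below it are open. Corollary 5.2 locates the transition from parallel to similar folding.

## 2. A multilayered voiding model

### 2.1. The modelling

Let $\Omega_j$ be the closed epigraph of $w_j\in H^2_{\rm loc}(\mathbb R)$, and let $\mathbb D$ be the closed unit disc. A stack is *admissible* if

$$
w_{N-1}\ge f,\qquad \Omega_{j-1}+t\mathbb D\subset\Omega_j\quad(1\le j<N), \tag{2.1}
$$

and if, in the case $P>0$ only, $|w_{j,x}|\le k$ for all $j$. Condition (2.1) is exact non-interpenetration: neighbouring graphs stay at distance at least $t$. They *touch* where this distance equals $t$.

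The three terms of (1.1) are the bending energy, the work against the end load, and the work against the overburden. The second is $P\sum_j\Delta_j$, where $\Delta_j$ is the length that layer $j$ saves by cutting the corner. In terms of arc length $s$ and tangent angle $\theta$, we have $\Delta_j=\int W(\theta)\,ds$.

Taking $P=0$ gives the loading of [5]. Another natural choice is $P=qt$. If $w_j$ denotes the upper face of layer $j$, the total void area of a convex stack is $\int(w_0-f_0)\,dx+t\sum_j\Delta_j$ plus a constant. Thus $P=qt$ charges every void at the rate $q$, as in [3, 4]. An applied axial load is then added to $qt$.

For $P>0$ some restriction on the graphs is unavoidable. A finger of height $L$ and width $\delta$ on the top layer changes $V$ by at most $(q\delta-2P)L+O(1)$, so $V$ is unbounded below on all graphs. The slope bound excludes such fingers, and it is satisfied by the convex multilayer configurations of [3, 4]. For $P=0$ no restriction is made.

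### 2.2. Convex envelopes and support functions

Convex envelopes were used in [5], and support functions are a standard tool for the elastic energy of convex curves [1]. Put $I=(-\alpha,\alpha)$, $\nu(\phi)=(-\sin\phi,\cos\phi)$ and $O_j=(0,f_j(0))$. The Dirichlet Green function of $-d^2/d\theta^2-1$ on $I$ is

$$
G(\phi,\theta)=\frac{\sin(\alpha+\min\{\phi,\theta\})\,\sin(\alpha-\max\{\phi,\theta\})}{\sin2\alpha}.
$$

For non-negative measures on $I$ write $Gm=\int G(\cdot,\theta)\,dm(\theta)$ and $\langle m,m'\rangle=\int Gm\,dm'$. We identify a function $\rho$ with the measure $\rho\,d\theta$.

The function $\chi(\theta)=\sin(\alpha+\theta)/\sin(\alpha-\theta)$ is increasing, so

$$
G(\phi,\theta)=\frac{\sin(\alpha-\phi)\sin(\alpha-\theta)}{\sin 2\alpha}\int_0^\infty\mathbf 1_{\xi<\chi(\phi)}\mathbf 1_{\xi<\chi(\theta)}\,d\xi .
$$

Hence $\langle\cdot,\cdot\rangle$ is an $L^2$ inner product in the variable $\xi$, and

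$$
2\langle m,m'\rangle\le\langle m,m\rangle+\langle m',m'\rangle. \tag{2.2}
$$

For a bounded function $X$ on $(0,\alpha)$ define

$$
K[X](\theta)=\cos\theta\int_{|\theta|}^\alpha X(\phi)\sec^2\phi\,d\phi .
$$

Then $K[\sin]=W$. If $X$ is non-decreasing and $X(0+)=0$, then

$$
K[X]=G\mu,\qquad\text{where $\mu$ is the even measure equal to $\sec\theta\,dX$ on $(0,\alpha)$.} \tag{2.3}
$$

By superposition it suffices to check this for $\mu=\delta_\psi+\delta_{-\psi}$. In that case both sides equal $\cos(\min\{|\theta|,\psi\})\sin(\alpha-\max\{|\theta|,\psi\})\sec\alpha$.

**Lemma 2.1.** *Let $w_j\in C^1$ satisfy $w_j\ge f_j$ and $\liminf_{x\to\pm\infty}(w_j-f_j)=0$. Let $c_j$ be its convex envelope. Let $m_j$ be the restriction to $I$ of the image of arc length on the graph of $c_j$ under the tangent angle. Put*

$$
u_j(\phi)=\inf_{p\in\Omega_j}\nu(\phi)\cdot(p-O_j),\qquad|\phi|\le\alpha .
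$$

*Then $|c_{j,x}|\le k$ and $u_j=Gm_j$. If $c_j-f_j$ is integrable, its integral is $\frac12\langle m_j,m_j\rangle$.*

*Proof.* Drop the index and put $O$ at the origin. On each half-line $z=c-f$ is convex and non-negative with lower limit zero at infinity, so it decreases to zero. Hence $|c_x|\le k$ and $u(\pm\alpha)=0$.

For $\phi\in I$ the infimum is attained at a point $p$ common to the graphs of $w$ and $c$, with tangent angle $\phi$. Integrating along the graph of $c$ from $p$ to either end gives

$$
\nu(\alpha)\cdot p=\int_{s>s(p)}\sin(\alpha-\theta)\,ds,\qquad \nu(-\alpha)\cdot p=\int_{s<s(p)}\sin(\alpha+\theta)\,ds .
$$

Since $\nu(\phi)\sin2\alpha=\sin(\alpha+\phi)\,\nu(\alpha)+\sin(\alpha-\phi)\,\nu(-\alpha)$, we obtain $u=Gm$. Finally,

$$
\int u\,dm=\int(c-xc_x)\,dx=\int(z-xz_x)\,dx=2\int z\,dx,
$$

because monotonicity and integrability give $xz\to0$. ∎

**Lemma 2.2.** *An admissible stack of finite energy satisfies the hypotheses of Lemma 2.1, and*

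$$
g_j:=u_{j-1}+tW-u_j\ge0\qquad(1\le j<N). \tag{2.4}
$$

*Conversely, for convex functions satisfying those hypotheses, (2.4) implies (2.1). In that case a point of layer $j-1$ with tangent angle $\theta$ touches layer $j$ if and only if $g_j(\theta)=0$.*

*Proof.* We have $\nu(\phi)\cdot(O_{j-1}-O_j)=t+tW(\phi)$. If $p\in\Omega_{j-1}$, then $p-t\nu(\phi)\in\Omega_j$, which gives (2.4).

Taking $\phi=\pm\alpha$ shows, inductively from the bottom, that $w_j\ge f_j$. It also shows that $\liminf_{x\to\pm\infty}(w_j-f_j)=0$ passes from layer $j-1$ to layer $j$. This property holds for $j=0$ because $V<\infty$.

For the converse, note that for $p\in\Omega_{j-1}$,

$$
\nu(\phi)\cdot(p-O_j)-u_j(\phi)=t+g_j(\phi)+\big[\nu(\phi)\cdot(p-O_{j-1})-u_{j-1}(\phi)\big].
$$

The right side is at least $t$. As $\Omega_j$ is convex, the minimum of the left side over $|\phi|\le\alpha$ is the distance from $p$ to the complement of $\Omega_j$. The bracket vanishes exactly when $p$ is a boundary point with tangent angle $\phi$. ∎

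## 3. Intrinsic representation, force balance, and minimality

### 3.1. Equilibria

We describe an even convex layer by its radius of curvature $\rho(\theta)$ for $0\le\theta<\alpha$. A prime denotes $d/d\theta$. Define

$$
h(\rho)=\frac B2\rho+P\rho^3,\qquad a[\rho]=\Big(\frac{B}{2\rho^2}+P\Big)\sec\theta,
$$

$$
b[\rho]=-\cos^2\theta\;a[\rho]'=\rho^{-3}\big(B\rho'\cos\theta-h(\rho)\sin\theta\big).
$$

In terms of the curvature $\kappa=1/\rho$,

$$
b[\rho]=-B\kappa_s\cos\theta-\big(\tfrac B2\kappa^2+P\big)\sin\theta. \tag{3.1}
$$

This combines the vertical components of the shear and axial forces. Physically, it is the net downward load on the layer between the hinge and the angle $\theta$. For a stack we write

$$
x_j(\theta)=\int_0^\theta\rho_j\cos\phi\,d\phi,\qquad \ell_j=x_j(\alpha),\qquad b_j=b[\rho_j],\qquad F_j=\sum_{i\ge j}b_i .
$$

**Definition 3.1.** An *equilibrium* of $N$ layers with limb angle $\alpha\in(0,\pi/2)$ consists of angles $0=\theta_0\le\dots\le\theta_{N-1}\le\alpha$ and functions $0<\rho_0\le\dots\le\rho_{N-1}$ on $[0,\alpha)$. The functions are continuous, strictly increasing, integrable and unbounded, and they are $C^1$ away from the angles $\theta_i$. They satisfy:

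- **(E1)** $F_0=qx_0$. Also $b_j=0$ on $(0,\theta_j)$ and $b_j>0$ on $(\theta_j,\alpha)$.
- **(E2)** Each $F_j$ is non-decreasing.
- **(E3)** For $j\ge1$, $x_j<x_{j-1}+t\sin\theta$ on $(0,\theta_j)$, with equality on $[\theta_j,\alpha)$.

Statements about $b_j$ and $F_j$ are understood away from the angles $\theta_i$.

Since $F_j$ is the load that layer $j$ receives from above, (E2) says that contact forces are compressive. For $N=1$ and $P=0$, (E1) is the integrated Euler–Lagrange equation of [5].

An equilibrium defines even convex functions $\bar w_j$. Each has radius of curvature $\rho_j$ for $|x|<\ell_j$ and equals $f_j$ elsewhere. They are $C^2$ because $\rho_j\to\infty$ at $\alpha$. Extend $\rho_j$ evenly to $I$. By Lemma 2.1 and (2.3), the support functions are $\bar u_j=G\rho_j=K[x_j]$. Therefore (E3) gives

$$
\bar g_j=K[x_{j-1}+t\sin-x_j]\quad\begin{cases}>0,&|\theta|<\theta_j,\\ =0,&\theta_j\le|\theta|\le\alpha.\end{cases} \tag{3.2}
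$$

By Lemma 2.2, the stack $\bar w$ is admissible and has the contact sets stated in Theorem 1.1(a).

Put $H_j=B/(2\rho_j^2)$. Integrating $a[\rho_j]'=-b_j\sec^2\theta$ from the end value $P\sec\alpha$ gives

$$
H_j=PW+K[b_j],\qquad\sum_jH_j=NPW+q\bar u_0. \tag{3.3}
$$

Let $\sigma=\rho_0(0)$. The ratio $y=x_0/\sin\theta$ is a weighted mean of $\rho_0$ over $(0,\theta)$, so it increases from $\sigma$ to $\ell_0/\sin\alpha$. Together with the ordering of the $\rho_j$, this yields

$$
H_{N-1}\le PW+\frac qN\bar u_0\le H_0,\qquad \sigma W\le\bar u_0\le\frac{\ell_0}{\sin\alpha}W. \tag{3.4}
$$

We also record that $W(\theta)/W(0)=1-\frac{1-\cos\theta}{1-\cos\alpha}\ge1-\frac{\sin^2\theta}{\sin^2\alpha}$. Hence

$$
\int_0^\alpha\sqrt{W(0)/W}\,\cos\theta\,d\theta\le\frac\pi2\sin\alpha,\qquad\gamma\le\frac\pi2, \tag{3.5}
$$

where the second bound uses $2W(0)\ge\sin^2\alpha$.

### 3.2. Equilibria are global minimizers

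Replacing the layers by their convex envelopes increases each $\Delta_j$, so the convexity argument of [5] fails when $P>0$. We instead use the contact forces as multipliers, and then complete a square in the manner of Modica and Mortola [6].

**Theorem 3.2.** *The stack $\bar w$ defined by an equilibrium with limb angle $\arctan k$ is the unique admissible minimizer of $V$.*

*Proof.* Put $Q_j=K[b_j]\ge0$. By (E1), $0\le F_j\le qx_0$. By (E2) and (2.3),

$$
\sum_{i\ge j}Q_i=K[F_j]=G\mu_j
$$

for finite measures $\mu_j\ge0$. Here $\mu_0=q\rho_0$, and $\mu_j$ is concentrated on $\{|\theta|\ge\theta_j\}$.

Let $w$ be any admissible stack of finite energy. Its support functions $u_j$ are bounded, so the integrals below are finite. Summation by parts and the symmetry of $G$ give

$$
\sum_j\int Q_j\,dm_j=q\langle\rho_0,m_0\rangle+\sum_{j\ge1}\int(u_j-u_{j-1})\,d\mu_j .
$$

Using (2.2), Lemma 2.1, (2.4) and $c_0\le w_0$, we find

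$$
\sum_j\int Q_j\,dm_j\le q\int(w_0-f_0)\,dx+C_0,\qquad C_0=\frac q2\langle\rho_0,\rho_0\rangle+t\sum_{j\ge1}\int W\,d\mu_j. \tag{3.6}
$$

By (3.2), equality holds for $\bar w$.

Let $Z_j$ be the part of the graph of $w_j$ on which $w_j=c_j$. There the two graphs have the same tangent. The tangent angle on $Z_j$ lies in $[-\alpha,\alpha]$ and takes every value in $I$.

Off $Z_j$ we discard $PW$ and the contribution of $Q_j$ to $\int Q_j\,dm_j$. Both are non-negative; for $PW$ this is the only use of the slope bound. Set $1/\rho_j(\pm\alpha)=0$. Then (3.3) and (3.6) give

$$
V(w)+C_0\ge\sum_j\left[\int_{Z_j}\frac B2\Big(\theta_s^2+\frac1{\rho_j(\theta)^2}\Big)ds+\int_{Z_j^c}\frac B2\theta_s^2\,ds\right].
$$

The first integrand is at least $B|\theta_s|/\rho_j(\theta)$. Since $\theta$ is locally absolutely continuous and $\theta(Z_j)\supset I$, the change of variables formula gives

$$
V(w)+C_0\ge B\sum_j\int_I\frac{d\theta}{\rho_j}.
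$$

Every step is an equality for $\bar w$, which is therefore a minimizer.

Suppose that equality holds for $w$. Then $w_j$ is affine on each component of $Z_j^c$. Such a component has an endpoint in $Z_j$, where the tangent to $w_j$ supports $c_j$. Thus $c_j\ge w_j$ on the component, which is impossible.

So $w_j$ is convex, and equality forces $\theta_s=1/\rho_j(\theta)$ almost everywhere. This means $m_j=\rho_j\,d\theta$. Hence $u_j=\bar u_j$, and so $w_j=\bar w_j$. ∎

## 4. Existence of equilibria: a shooting argument

We fix the hinge radius $\sigma$ of the top layer and add layers from below, one at a time. The limb angle is an output of this construction, and is matched to $\arctan k$ at the end.

### 4.1. Packets

A *packet* of $n$ layers has radii $r_j=r+jt$ for $0\le j<n$, and satisfies

$$
\sum_{j<n}b[r_j]=qx,\qquad x'=r\cos\theta. \tag{4.1}
$$

**Lemma 4.1.** *Given an initial angle in $[0,\pi/2)$ and initial values $r>0$, $x\ge0$, the system (4.1) has a solution that blows up at an angle less than $\pi/2$. The function $r$ is strictly increasing and integrable. The solution and its blow-up angle depend continuously on the initial data.*

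*Proof.* Put $\kappa=1/r$ and use the arc length of the top layer. Then $\theta_s=\kappa$, $x_s=\cos\theta$ and

$$
B\kappa_s\cos\theta\sum_{j<n}\frac1{(1+jt\kappa)^3}=-qx-\sin\theta\sum_{j<n}\Big(\frac{B\kappa^2}{2(1+jt\kappa)^2}+P\Big).
$$

This system is smooth for $|\theta|<\pi/2$ and $\kappa>-1/(nt)$.

While $\kappa>0$, the positive quantity $\sum_ja[r_j]$ has $\theta$-derivative $-qx\sec^2\theta$, and $x$ is increasing. Hence $\theta$ stays bounded away from $\pi/2$. Also $\kappa_s\le-qx/(nB)$. So $\kappa$ reaches zero after a finite length, with non-zero derivative. All the claims follow. ∎

With $v=Br'\cot\theta$ and $y=x/\sin\theta$ we have

$$
b[r_j]=r_j^{-3}\big(v-h(r_j)\big)\sin\theta,\qquad\sum_{j<n}r_j^{-3}\big(v-h(r_j)\big)=qy. \tag{4.2}
$$

For a finite set $J$ of consecutive integers with least element $l\ge1$, define

$$
S_J(r)=\sum_{j\in J}r_j^{-3},\qquad D_J(r)=\sum_{i=0}^{l-1}\frac{\sum_{j\in J}\big[\frac B2(j-i)t\,r_j^{-3}+P\big(1-(r_i/r_j)^3\big)\big]}{\sum_{j\in J}(r_i/r_j)^3}.
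$$

In particular,

$$
D_n(r):=D_{\{n\}}(r)=\sum_{i<n}\Big[\frac{B(n-i)t}{2r_i^3}+P\Big(\frac{r_n^3}{r_i^3}-1\Big)\Big]. \tag{4.3}
$$

The next lemma supplies the monotonicity on which the construction rests.

**Lemma 4.2.** *Consider a packet of $n$ layers, and put $S=\sum_{j<n}r_j^{-3}$. If $J=\{l,\dots,n-1\}$ with $1\le l<n$, or if $J=\{n\}$, then*

$$
\sum_{j\in J}b[r_j]=\frac{S_J}{S}\big(qy-D_J(r)\big)\sin\theta. \tag{4.4}
$$

*The function $D_J$ is strictly decreasing in $r$, and in the first case $S_J/S$ is increasing in $r$.*

*Proof.* Let $\bar h$ be the mean of $h(r_j)$ over $J$ with weights $r_j^{-3}$. The left side of (4.4) equals $S_J(v-\bar h)\sin\theta$. In both cases (4.2) gives

$$
qy=S(v-\bar h)+\sum_{i<l}r_i^{-3}\big(\bar h-h(r_i)\big),
$$

and the last sum is $D_J$. This proves (4.4).

For $i<j$ the ratio $r_i/r_j$ increases with $r$. So each numerator in $D_J$ is positive and decreasing, while each denominator is increasing. In the first case $S/S_J=1+\sum_{i<l}\big(\sum_{j\in J}(r_i/r_j)^3\big)^{-1}$, which decreases. ∎

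### 4.2. Adding a layer

Take an equilibrium of $n$ layers with limb angle $\alpha_n$. By (E1) and (E3), its layers form a packet on $(\theta_{n-1},\alpha_n)$. A new layer in full contact would have radius $R=\rho_{n-1}+t$. Put $A=a[R]$.

On $(0,\theta_{n-1})$ we have $b_{n-1}=0$, and therefore

$$
b[R]=R^{-3}\big(h(\rho_{n-1})-h(R)\big)\sin\theta<0 .
$$

On $(\theta_{n-1},\alpha_n)$, Lemma 4.2 shows that $b[R]$ has the sign of the strictly increasing function $qy-D_n(\rho_0)$. Hence there is $\hat\theta\in[\theta_{n-1},\alpha_n]$ such that *$A$ strictly increases on $(0,\hat\theta)$ and strictly decreases on $(\hat\theta,\alpha_n)$.*

An unloaded arc has $b=0$, so $a[\rho]$ is a constant $a$, and its radius is

$$
\rho^a(\phi)=(B/2)^{1/2}(a\cos\phi-P)^{-1/2}.
$$

We join such an arc to $R$ by an equal-area rule, analogous to Maxwell's construction and to Myerson's ironing [7]. Define

$$
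\Gamma(\theta)=\int_0^\theta\big[\rho^{A(\theta)}(\phi)-R(\phi)\big]\cos\phi\,d\phi,\qquad0\le\theta<\alpha_n .
$$

Since $\rho^{A(\theta)}(\theta)=R(\theta)$ and $\partial_a\rho^a<0$, the derivative $\Gamma'$ has the sign of $-A'$. Also $\Gamma(0)=0$. So there is a unique $\theta_n\in[\hat\theta,\alpha_n]$ with

$$
\Gamma<0\ \text{ on }(0,\theta_n),\qquad\Gamma>0\ \text{ on }(\theta_n,\alpha_n). \tag{4.5}
$$

If $0<\hat\theta<\alpha_n$, then $\theta_n>\hat\theta$. Thus $\theta_n=\theta_{n-1}$ only if both are $0$ or both are $\alpha_n$. There are now two cases.

*Case 1: $\theta_n<\alpha_n$.* On $[0,\theta_n]$ keep the old layers and set $\rho_n=\rho^{A(\theta_n)}$. From $\theta_n$ onwards solve (4.1) with $n+1$ layers, keeping $r=\rho_0$ and $x=x_0$ continuous. Let $\alpha_{n+1}$ be the blow-up angle.

*Case 2: $\theta_n=\alpha_n$.* Keep the old layers, put $\alpha_{n+1}=\alpha_n$, and set $\rho_n=\rho^a$ with $a=A(\alpha_n-)=P\sec\alpha_n$. This case requires $P>0$: if $P=0$, then $A\to0$ and $\Gamma\to+\infty$ at $\alpha_n$.

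**Lemma 4.3.** *In both cases the result is an equilibrium of $n+1$ layers.*

*Proof.* Let $a$ be the parameter of the new arc. The function $a[\rho_{n-1}]$ is non-increasing, and its limit at $\theta_n$ is at least $a$. Hence $\rho_n\ge\rho_{n-1}$ on $[0,\theta_n)$. In Case 1, $\rho_n=\rho_{n-1}+t$ from $\theta_n$ onwards. The regularity, monotonicity and integrability of the radii follow from Lemma 4.1 and the formula for $\rho^a$.

For (E3), put

$$
e(\theta)=x_n-x_{n-1}-t\sin\theta=\int_0^\theta(\rho_n-R)\cos\phi\,d\phi .
$$

On $(0,\theta_n)$ the derivative $e'$ has the sign of $A-a$. By the shape of $A$, this sign is negative on an initial interval and positive afterwards, where either interval may be empty. In Case 1, $e(\theta_n)=\Gamma(\theta_n)=0$, and $e$ remains zero. In Case 2, $e(\theta_n)\le0$ by (4.5) and Fatou's lemma. In both cases $e<0$ on $(0,\theta_n)$. The old interfaces continue to satisfy (E3).

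Conditions (E1) and (E2) are inherited on $(0,\theta_n)$, where $b_n=0$. This completes Case 2.

In Case 1, $\theta_n\ge\hat\theta$ gives $qy\ge D_n(\rho_0)$ at $\theta_n$. Apply Lemma 4.2 to the enlarged packet, with $J$ consisting of its bottom layer. It shows that $b_n>0$ for $\theta>\theta_n$. Then $v>h(r_n)\ge h(r_j)$, so every $b_j$ is positive. Each $F_l$ with $l\ge1$ is now, by (4.4), a product of positive increasing factors. The function $F_0=qx_0$ is increasing too.

It remains to check the jumps at $\theta_n$ when $\theta_n>0$. There $\sum_{j<n}b_j$ changes from $qx_0$ to $qx_0-b_n(\theta_n+)\le qx_0$. By (4.2), $v$ cannot jump upwards, and neither can any $b_j$ with $j<n$. Hence $F_l=qx_0-\sum_{j<l}b_j$ cannot jump downwards. ∎

The construction also identifies the closed interfaces. We have $\theta_n=0$ exactly when $\theta_{n-1}=0$ and $q\sigma\ge D_n(\sigma)$. Since $D_n$ increases with $n$,

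$$
\theta_n=0\iff q\sigma\ge D_n(\sigma). \tag{4.6}
$$

### 4.3. Matching the limb angle

Start with the one-layer solution of (4.1) for which $r(0)=\sigma$ and $x(0)=0$. Adding $N-1$ layers gives an equilibrium with limb angle $\alpha_N(\sigma)$.

**Theorem 4.4.** *The function $\alpha_N$ is continuous and maps $(0,\infty)$ onto $(0,\pi/2)$.*

*Proof.* We show by induction that $\alpha_n$ is continuous, and that the radii are jointly continuous on $\{(\theta,\sigma):0\le\theta<\alpha_n(\sigma)\}$. For $n=1$ this is Lemma 4.1.

Assume it for $n$. Then $\Gamma$ is jointly continuous, and the strict signs in (4.5) show that $\theta_n$ is continuous in $\sigma$. At a value $\sigma$ in Case 1, the inductive step follows from Lemma 4.1.

Suppose that $\sigma$ is in Case 2, so that $P>0$, and let $\tilde\sigma\to\sigma$. We mark the corresponding quantities by tildes. Along values in Case 2, convergence is immediate. Along values in Case 1, $\tilde\theta_n\to\alpha_n$. Since $\tilde\rho_0$ is increasing and converges pointwise to the unbounded function $\rho_0$ on $[0,\alpha_n)$, we get $\tilde\rho_0(\tilde\theta_n)\to\infty$. Hence both $\tilde A(\tilde\theta_n)$ and $a[\tilde\rho_0](\tilde\theta_n)$ tend to $P\sec\alpha_n$.

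The first of these limits gives convergence of the new arc. The second gives $\tilde\alpha_{n+1}\to\alpha_n$, because $a[\tilde\rho_0]$ is non-increasing and so

$$
P\sec\tilde\theta_n\le P\sec\tilde\alpha_{n+1}\le a[\tilde\rho_0](\tilde\theta_n).
$$

This completes the induction.

Now write $\alpha=\alpha_N(\sigma)$. By (3.4), $H_0\ge q\sigma W/N$. At $\theta=0$ this reads $\sec\alpha-1\le NB/(2q\sigma^3)$, so $\alpha\to0$ as $\sigma\to\infty$.

The same inequality and (3.5) give $\ell_0\le\frac\pi2\sqrt{NB/(q\sigma)}$. Then (3.3) and (3.4) yield

$$
\frac B{2\sigma^2}\le W(0)\Big(NP+\frac{q\ell_0}{\sin\alpha}\Big)\le\sec\alpha\,\Big(NP+\frac\pi2\sqrt{NBq/\sigma}\Big).
$$

So $\alpha\to\pi/2$ as $\sigma\to0$. The intermediate value theorem finishes the proof. ∎

Once Case 2 occurs it recurs at every later step, with the same limb angle. Theorems 3.2 and 4.4 therefore prove existence, uniqueness and part (a) of Theorem 1.1. Uniqueness also shows that $\alpha_N$ is injective, so the shooting problem has exactly one root.

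## 5. Scaling laws

For $N=1$ and $P=0$, equation (3.3) reads $\rho_0=(B/2q\bar u_0)^{1/2}$. It is invariant under multiplying lengths by $\lambda$ and $B/q$ by $\lambda^3$. This recovers $\ell=\beta(k)(B/q)^{1/3}$, where $\beta(k)$ is the half-width for $B=q=1$. We compare the stack with this solution.

**Lemma 5.1.**

(i) *Let $\rho,\tilde\rho$ be positive, even and integrable on $I$. If $\rho\le C(G\rho)^{-1/2}$ and $\tilde\rho\ge C(G\tilde\rho)^{-1/2}$ for some $C>0$, then $\int_0^\alpha\rho\cos\theta\,d\theta\le\int_0^\alpha\tilde\rho\cos\theta\,d\theta$.*

(ii) *We have $\beta^3\le\frac\pi2\gamma^2\sin\alpha$.*

*Proof.* (i) Let $z=G\rho-G\tilde\rho$, and suppose that $(\theta_-,\theta_+)$ is a component of $\{z>0\}$. There $-z''-z=\rho-\tilde\rho<0$, and $z$ vanishes at both ends. Multiply by $\sin\omega(\theta-\theta_-)$, where $\omega=\pi/(\theta_+-\theta_-)>1$, and integrate. This gives $(\omega^2-1)\int z\sin\omega(\theta-\theta_-)\,d\theta<0$, a contradiction. So $z\le0$.

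Now divide by $W$ and let $\theta\to\alpha$, using $K[X]/W\to X(\alpha-)/\sin\alpha$.

(ii) Take $N=1$, $P=0$ and $B=q=1$, so that $\rho_0=(2\bar u_0)^{-1/2}$. The ratio $\bar u_0/W=K[y\sin]/K[\sin]$ is a weighted mean of the increasing function $y$ over $(\theta,\alpha)$. It therefore increases with $\theta$, and so $\rho_0\le\sigma\sqrt{W(0)/W}$. By (3.5), $\beta\le\frac\pi2\sigma\sin\alpha$.

Also $\bar u_0\ge\sigma W$ gives $\beta^2\le\gamma^2/\sigma$. Multiply the two bounds. ∎

*Proof of Theorem 1.1(b).* If $\theta_j<\alpha$, then (E3) gives $\ell_j=\ell_0+jt\sin\alpha$. Moreover $H_j>PW$ on $I$ by (3.3), so $\ell_j<\ell_*$.

If $\theta_j=\alpha$, then $b_j=0$ and $H_j=PW$. Thus $\ell_j=\ell_*$, and (E3) gives $\ell_*\le\ell_0+jt\sin\alpha$.

Near $\alpha$ the $n$ layers that are not free form a packet, in which $r_i/r_j\to1$. By (4.2) their loads $b_j$ have a common limit, which must be $q\ell_0/n$. At lift-off $\kappa=0$ and $w_{xxx}=\kappa_s\sec^4\alpha$, so (3.1) gives the shear formula. ∎

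*Proof of Theorem 1.1(c).* Put $\hat\ell=\beta(NB/q)^{1/3}$ and $d=(N-1)t\sin\alpha$. By (3.4), $\rho_0\le(NB/2q\bar u_0)^{1/2}$. Comparison with a single layer of stiffness $NB$, using Lemma 5.1(i), gives

$$
\ell_0\le\hat\ell. \tag{5.1}
$$

With part (b), this proves $\ell\le\Lambda$ and the cases of equality.

For the lower bound, (3.4) and $\ell_0\le\ell$ give $H_{N-1}\le\big(P+q\ell/(N\sin\alpha)\big)W$. Integrating $\rho_{N-1}\cos\theta$, we obtain

$$
P\ell^2+\frac{q\ell^3}{N\sin\alpha}\ge\gamma^2B .
$$

By Lemma 5.1(ii),

$$
(\ell/\ell_*)^2+\tfrac\pi2(\ell/\hat\ell)^3\ge1 .
$$

Since $\frac49+\frac\pi2\cdot\frac8{27}<1$, it follows that $\ell\ge\frac23\min\{\hat\ell,\ell_*\}$. Part (b) also gives $\ell\ge\min\{d,\ell_*\}$. Therefore

$$
\Lambda\le\min\{\hat\ell,\ell_*\}+\min\{d,\ell_*\}\le\tfrac52\ell .\qquad∎
$$

When void area is penalized, a single dimensionless number separates the two styles of folding.

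**Corollary 5.2.** *Let $P=qt$ and $N_c=(B/qt^3)^{1/2}$.*

(i) *There is $c(k)>0$ such that, for $N\le c(k)N_c$, every interface between layers is closed and*

$$
\ell=\beta(k)\Big(\frac{NB}q\Big)^{1/3}\Big(1+O\big((N/N_c)^{2/3}\big)\Big).
$$

*The implied constant depends only on $k$.*

(ii) *If $N-1\ge\gamma N_c/\sin\alpha$, then every layer with $j\ge\gamma N_c/\sin\alpha$ is free, and*

$$
\ell=\gamma(k)\Big(\frac B{qt}\Big)^{1/2}.
$$

*Increasing $N$ further adds free layers at the bottom and leaves the shapes of the others unchanged.*

*Proof.* Part (ii) follows from Theorem 1.1(b), the repetition of Case 2, and uniqueness.

For (i), put $\lambda=(NB/q)^{1/3}$ and $\varepsilon=Nt/\lambda=(N/N_c)^{2/3}$. Letting $\theta\to0$ in (E3) gives $\rho_{N-1}(0)\le\sigma+Nt$. Then (3.4) and (5.1) imply

$$
\frac{\lambda^2}{2(\sigma+\varepsilon\lambda)^2}\le\Big(\varepsilon+\frac\beta{\sin\alpha}\Big)W(0).
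$$

So for small $\varepsilon$ we have $\sigma\ge c_1\lambda$, with $c_1=c_1(k)>0$. By (4.3), for $1\le n<N$,

$$
D_n(\sigma)\le q\lambda\varepsilon\Big[\frac1{2c_1^3}+\Big(1+\frac\varepsilon{c_1}\Big)^3-1\Big].
$$

This is at most $q\sigma$ when $\varepsilon$ is small, and (4.6) shows that every interface is closed.

Finally, (3.4) and $\bar u_0\le\bar u_{N-1}$ give $H_{N-1}\le\frac qN(1+\varepsilon/c_1)\bar u_{N-1}$. Lemma 5.1(i) then yields $\ell\ge\beta\lambda(1+\varepsilon/c_1)^{-1/3}$. The matching bound $\ell\le(\beta+\varepsilon)\lambda$ is contained in Theorem 1.1(c). ∎

## 6. Concluding remarks

In this model, parallel and similar folding are two zones of one minimizer. A shallow stack bends as a single packet of stiffness $NB$. In a deep loaded stack, successive layers separate over wider ranges of angle until they become free, and the void size then no longer depends on $N$.

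A void every $m>1$ layers never occurs in the minimizer. The optimal periods $m>1$ reported in [3] concern a different functional, restricted to periodic stacks and with the sum over each packet replaced by an integral. Our result suggests that the packets seen in paper experiments involve effects outside (1.1), such as friction, defects or loading history.

The slope bound for $P>0$ is the main restriction of the analysis. We have not determined whether the same stack remains optimal when steeper layers are admitted and each is prevented from overlapping itself. The accommodation structures computed in [4] suggest that it does not under large axial loads. The case $P=qt$ remains open.
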